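\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Escape rates of random and noisy open maps: strict inequality and a cubic law for small leaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the escape rate $\hat\kappa$ of a random open map, in which all trajectories receive the same perturbation, with the escape rate $\tilde\kappa$ of the noisy map, in which they are perturbed independently. It is known that $\hat\kappa\ge\tilde\kappa$. We determine when this inequality is strict and, for small leaks, by how much. Suppose that the noise has a bounded density and that the noisy map decays exponentially. Without assuming hyperbolicity, we show that the rates are equal if and only if no realization of the noise empties the system faster than the noisy map, up to a fixed factor. Otherwise we obtain an explicit lower bound on their difference. For every smooth volume-preserving map of a torus with additive noise and a leak of volume $\epsilon$, we prove that $\liminf_{\epsilon\to0}(\hat\kappa-\tilde\kappa)/\epsilon^3\ge\mathcal C>0$, where $\mathcal C$ is an explicit sum over noisy returns to the leak. For uniformly hyperbolic maps with constant cones in one and two dimensions the bound is attained, $\hat\kappa-\tilde\kappa=\mathcal C\epsilon^3+o(\epsilon^3)$. The general results are illustrated by exact calculations for baker and cat maps.
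\end{abstract}

\maketitle

\section{Introduction}

The lifetime of trajectories in an open chaotic system is sensitive to external fluctuations~\cite{LT}. When an ensemble of trajectories is observed, these fluctuations can enter in two ways~\cite{RGO,BAE}:
\begin{itemize}
\item[] {\bf Noisy map:} every trajectory has its own sequence of perturbations. The escape rate $\tilde\kappa$ is also called annealed.
\item[] {\bf Random map:} one sequence of perturbations drives the whole ensemble. The escape rate $\hat\kappa$ is also called quenched.
\end{itemize}
For tracers in a fluid, the first picture describes molecular diffusion and the second an irregularly varying velocity field~\cite{JOAY,NT}.

B\'odai, Altmann, and Endler~\cite{BAE} compared the two pictures for the same perturbation process and obtained
\begin{equation}\label{eq:BAE}
\tilde\kappa\le\hat\kappa .
\end{equation}
They calculated the difference in a baker map with a fluctuating parameter, where the fraction escaping in one step depends only on the current perturbation. In a map with a leak this fraction depends on the whole history. There they found a positive difference numerically, together with noise-enhanced trapping~\cite{AE}. Inequality~(\ref{eq:BAE}) is a concavity bound, and by itself it does not tell whether the difference is positive in a given system or how large it is.

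Both rates have since been studied rigorously. Building on the perturbation theory of Keller and Liverani~\cite{KL}, Bahsoun and Vaienti~\cite{BV} obtained the annealed rate of expanding interval maps to first order in the size of the leak. Atnip {\em et al.}~\cite{AFGV1,AFGV2} constructed quenched conditionally invariant measures (c-measures) and obtained first-order formulas for the quenched rate. Loss of memory and limit theorems for the survivors are also available~\cite{GO,AFGNV}. Higher-order terms have been investigated for fixed leaks~\cite{D,GDA}, and the response of the annealed rate to the noise strength in Ref.~\cite{OLS}. To our knowledge these works give neither a condition for strict inequality in (\ref{eq:BAE}) nor the size of the difference. For finite matrices, the related question of when all products grow at the same rate is treated in Refs.~\cite{PV,FLS}.

In this paper we give a necessary and sufficient condition for equality in (\ref{eq:BAE}), which requires neither hyperbolicity nor smoothness. It implies that noise-enhanced trapping in the noisy map forces a strict inequality. We then consider volume-preserving maps with a small leak. For all smooth maps of this kind we obtain a positive lower bound on $\hat\kappa-\tilde\kappa$ of {\em third} order in the volume of the leak. For fully chaotic maps we show that this bound is exact, including its coefficient. We borrow two devices from the theory of disordered polymers: fractional moments of finite blocks~\cite{CV,DGLT,JL} and the normalization of a partition function to a martingale~\cite{Bol}. The geometric estimates use the standard methods of growth and coupling of unstable curves~\cite{CM,OSY,S,Liv}.

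We proceed as follows. Section~\ref{sec:surv} defines the two rates and shows that they exist. Section~\ref{sec:equal} gives the condition for equality. Section~\ref{sec:leak} derives the cubic law and applies it to examples, and Sec.~\ref{sec:concl} contains our conclusions. The estimates on unstable curves are proved in the Appendix.

\section{Survival in open maps}\label{sec:surv}

We consider measurable maps $x_t=f_{\xi_t}(x_{t-1})$, where the $\xi_t$ are independent and identically distributed. Averages over the $\xi_t$ are denoted by $\langle\cdot\rangle$, and the volume of a set $E$ by $|E|$. The initial point is uniform in a region $X$ with $|X|=1$, and a trajectory escapes when it is first found outside $\varGamma\subset X$. For a given realization the survival probability is
\begin{equation}
P_T=|\{x_0:\ x_0,\dots,x_{T-1}\in\varGamma\}|,\qquad P_0=1 .
\end{equation}
It depends on $\xi_1,\dots,\xi_{T-1}$. The argument of Ref.~\cite{BAE} identifies the c-measure of the noisy map with the plain average of the c-measures of the random map. In general this average has to be weighted by $P_T$, and we therefore work with $P_T$ directly.

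We assume throughout that one step of the noise has a bounded density: for some $K\ge1$,
\begin{equation}\label{eq:K}
\mathrm{Prob}[f_\xi(x)\in E]\le K|E|
\end{equation}
for all $x\in\varGamma$ and $E\subset\varGamma$. This holds for any map with additive noise of bounded density, with open or periodic boundaries.

Fix all perturbations except $\xi_T$. The survivors at time $T-1$ have mass $P_T$. After averaging over $\xi_T$, their density in $\varGamma$ at time $T$ is at most $KP_T$. Hence
\begin{equation}\label{eq:split}
\langle P_{T+T'}\rangle_{\xi_T}\le K\,P_T\,P'_{T'},
\end{equation}
where $P'_{T'}$ is the survival probability under $\xi_{T+1},\xi_{T+2},\dots$. The two factors on the right are independent.

\subsection{Noisy maps}

The survival probability of the noisy map is $\langle P_T\rangle$. By Eq.~(\ref{eq:split}), $K\langle P_T\rangle$ is submultiplicative, so the following limit exists:
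\begin{equation}
\tilde\kappa=-\lim_{T\to\infty}\frac1T\ln\langle P_T\rangle .
\end{equation}

\subsection{Random maps}

We apply Jensen's inequality to the average over $\xi_T$ in Eq.~(\ref{eq:split}). It shows that $\langle\ln KP_T\rangle$ is subadditive. Therefore
\begin{equation}\label{eq:hat}
\hat\kappa\equiv-\lim_{T\to\infty}\frac{\langle\ln P_T\rangle}{T}
=\sup_{T\ge1}\frac{-\langle\ln KP_T\rangle}{T}
\end{equation}
exists, possibly with the value $+\infty$. Inequality (\ref{eq:BAE}) follows from $\langle\ln P_T\rangle\le\ln\langle P_T\rangle$.

The rate (\ref{eq:hat}) is also the one observed in a single realization. For $0<q<1$, the same argument shows that $\langle(KP_T)^q\rangle$ is submultiplicative. Markov's inequality and the Borel--Cantelli lemma then give, almost surely and for every $n$,
\[
\liminf_{T\to\infty}\frac{-\ln P_T}{T}\ge-\frac{\ln\langle(KP_n)^q\rangle}{qn}.
\]
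Letting $q\to0$ and taking the supremum over $n$ turns the right side into $\hat\kappa$. The variables $-T^{-1}\ln P_T$ are nonnegative and their means tend to $\hat\kappa$. They therefore converge to $\hat\kappa$ in probability, and their lower limit equals $\hat\kappa$ almost surely.

\section{Condition for equal escape rates}\label{sec:equal}

\subsection{General relations}

In this section we assume that the decay of the noisy map is purely exponential: $\tilde\kappa<\infty$ and, for some $B\ge1$ and all $T$,
\begin{equation}\label{eq:B}
\langle\bar P_T\rangle\le B,\qquad \bar P_T\equiv e^{\tilde\kappa T}P_T .
\end{equation}
This is the usual assumption $\langle P_T\rangle\sim e^{-\tilde\kappa T}$ of transient chaos theory. It is verified for small leaks in Sec.~\ref{sec:general}. We introduce the constants
\begin{equation}
\beta=\ln(16KB),\qquad \eta=\frac{1}{32\beta(KB)^3}.
\end{equation}

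Suppose that $b=\mathrm{Prob}[\bar P_n\le\eta]$ is positive for some $n$. We divide a time interval of length $T=Jn$ into $J$ blocks of length $n$. The $j$th block is called {\em fast} if the value of $\bar P_n$ computed from $\xi_{(j-1)n+1},\dots,\xi_{jn-1}$ is at most $\eta$. The blocks are fast independently, each with probability $b$.

These events do not involve the perturbations $\xi_{jn}$ that join the blocks. We can thus apply Eq.~(\ref{eq:split}) at both ends of the $j$th block, and with Eq.~(\ref{eq:B}) we obtain
\[
\langle\bar P_T\,\mathbf 1_{\text{block $j$ fast}}\rangle\le K^2B^2\eta b .
\]
The probability that no block is fast is at most $e^{-bJ}$. Applying the Cauchy--Schwarz inequality to this event and to its complement gives
\begin{equation}
\big\langle\sqrt{K\bar P_T}\big\rangle\le\sqrt{(KB)^3\eta bJ}+\sqrt{KBe^{-bJ}} .
\end{equation}
We choose $J=\lceil\beta/b\rceil$, so that $\beta\le bJ\le2\beta$. Each term is then at most $1/4$, and by concavity $\langle\ln K\bar P_T\rangle\le-\ln4$. Equation~(\ref{eq:hat}) yields $\hat\kappa-\tilde\kappa\ge(\ln4)/(Jn)$. This is our first result: {\em under assumptions (\ref{eq:K}) and (\ref{eq:B}), for every $n\ge1$,}
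\begin{equation}\label{eq:first}
\hat\kappa-\tilde\kappa\ge\frac{\ln2}{\beta n}\,
\mathrm{Prob}\big[P_n\le\eta e^{-\tilde\kappa n}\big].
\end{equation}
Conversely, if the probability on the right vanishes for all $n$, then $\hat\kappa\le\tilde\kappa$ by Eq.~(\ref{eq:hat}). Consequently,
\begin{equation}\label{eq:iff}
\hat\kappa=\tilde\kappa\iff
P_n>\eta e^{-\tilde\kappa n}\ \text{almost surely for all } n .
\end{equation}
Equality of the two average rates thus constrains even the rarest finite sequences of perturbations, with a factor $\eta$ that does not depend on $n$.

\subsection{Noise-enhanced trapping}

Suppose that $P_n$ is a continuous function of the perturbations. For additive noise this holds if $f$ is continuous almost everywhere, preimages of null sets are null, and $|\partial\varGamma|=0$. Indeed, for a given noise sequence almost every trajectory then avoids both the discontinuities and $\partial\varGamma$, and dominated convergence applies. Baker maps with a leak are included.

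By continuity, a single sequence in the support of the noise with $P_n<\eta e^{-\tilde\kappa n}$ makes the right side of Eq.~(\ref{eq:first}) positive. Hence {\em one admissible sequence with an escape rate larger than $\tilde\kappa$ implies $\hat\kappa>\tilde\kappa$}. In particular, let $\xi=0$ be in the support and let $\kappa_0$ be the escape rate of the unperturbed map. Then
\begin{equation}\label{eq:trap}
\tilde\kappa<\kappa_0\ \Longrightarrow\ \tilde\kappa<\hat\kappa .
\end{equation}
Whenever independent noise enhances trapping, common noise is strictly less effective. This is the behavior seen numerically in Ref.~\cite{BAE}.

\section{Small leaks}\label{sec:leak}

\subsection{General relations}\label{sec:general}

We now let $X$ be the $d$-dimensional torus and consider
\begin{equation}
x_t=f(x_{t-1})+\xi_t ,
\end{equation}
where $f$ is continuously differentiable and preserves volume, but need not be invertible. Note that $|f(E)|\ge|E|$, and so $|\det Df|\ge1$. The leak is a ball $H=z+rD$, where $D$ is the ball of unit volume, so that $|H|=\epsilon=r^d$. We write $g=1-\mathbf 1_H$ for the indicator function of $\varGamma$. The map, the noise, and the center $z$ are fixed as $\epsilon\to0$. The letter $C$ denotes constants that depend only on these data.

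To include noise with sharp edges we use the oscillation norm~\cite{Sau}
\[
\|\phi\|_*=\sup|\phi|+\sup_{\varrho>0}\frac1\varrho\int\mathrm{osc}_\varrho\phi(x)\,dx ,
\]
where $\mathrm{osc}_\varrho\phi(x)$ is the oscillation of $\phi$ on the ball of radius $\varrho$ around $x$. We have $\|\mathbf 1_H\|_*\le C$ and $\|\phi\psi\|_*\le\|\phi\|_*\|\psi\|_*$. If $L>1$ is a Lipschitz constant of $f$, then also $\|\phi(f(\cdot)+\xi)\|_*\le L\|\phi\|_*$.

We assume that the noise has a density $p\le K$ with $\|p\|_*<\infty$, which makes $p$ continuous almost everywhere. We also assume that $p$ is continuous at $z-f(z)$ and has a positive lower bound on some ball. Gaussian noise of any strength satisfies these conditions. So does uniform noise in a box, unless $z-f(z)$ lies on its boundary.

\subsubsection{The noisy map}

Let $\Pi\phi(x)=\langle\phi(f(x)+\xi)\rangle$ describe the closed noisy map. We first show that it is mixing. Take a continuous function $p_0$ with $0\le p_0\le p$ that is positive exactly on an open ball of radius $\delta_0$. If the $\delta_0$-neighborhood of a nonempty set is not all of $X$, some point lies at distance $\delta_0/2$ from the set. The neighborhood then contains a ball of radius $\delta_0/2$ disjoint from the set. Since $f$ does not decrease volumes, the set reachable from any point gains a fixed volume in each step until it is all of $X$.

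The iterated kernel built from $p_0$ is thus positive after a fixed number of steps. Being continuous, it is bounded below. This is Doeblin's condition, and it gives a $\vartheta<1$ with
\begin{equation}\label{eq:doeblin}
\sup\Big|\Pi^k\phi-\int\phi\,\Big|\le C\vartheta^k\sup|\phi| .
\end{equation}

The open noisy map is described by $Q\phi=\Pi(g\phi)$, which differs from $\Pi$ by at most $K\epsilon$ in the operator norm on bounded functions. By perturbation theory for a simple isolated eigenvalue~\cite{Kato}, $Qh=\lambda h$ for a real function $h=1+O(\epsilon)$, which we normalize by $\int h=1$. Integration gives $\lambda=\int gh$. Moreover,
\[
\lambda h(x)=1+\int p(y-f(x))\,[g(y)h(y)-1]\,dy ,
\]
and $\int|gh-1|=O(\epsilon)$. We conclude that
\begin{equation}\label{eq:h}
\lambda=1-\epsilon+O(\epsilon^2),\qquad\|h-1\|_*=O(\epsilon).
\end{equation}
As $h$ is bounded above and below, $\langle P_T\rangle=\int g\,Q^{T-1}1$ is comparable to $\lambda^T$. Hence $\tilde\kappa=-\ln\lambda$, and Eq.~(\ref{eq:B}) holds.

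\subsubsection{The random map}

Let $\nu_t$ be the unnormalized distribution of $x_t$ over the trajectories that have avoided $H$ at times $0,\dots,t$. We write $\nu_t(\phi)=\int\phi\,d\nu_t$. The quantity $W_t=\lambda^{-t}\nu_t(h)$ is a martingale, and it equals $\lambda^{-t}P_{t+1}$ up to a factor $1+O(\epsilon)$. Therefore
\begin{equation}\label{eq:W}
\hat\kappa-\tilde\kappa=-\lim_{T\to\infty}\frac{\langle\ln W_T\rangle}{T}.
\end{equation}

In the closed map, let $A_t$ be the event $x_t\in H$. It has volume $\epsilon$ in every realization. The fluctuations of $W_t$ come from the overlaps
\begin{equation}
a_{s,t}=|A_s\cap A_t|\le\epsilon,\qquad s<t,
\end{equation}
which depend only on $\xi_{s+1},\dots,\xi_t$.

Fix all of these perturbations except one, $\xi_i$. The points $x_i$ that lead into $H$ at time $t$ form a set of volume $\epsilon$, which each trajectory enters with probability at most $K\epsilon$. Thus $\langle a_{s,t}\rangle_{\xi_i}\le K\epsilon^2$. For two different pairs of times, some $\xi_i$ enters one overlap and not the other. Averaging first over this $\xi_i$, we find
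\begin{equation}\label{eq:cross}
\langle a_{s,t}\rangle\le K\epsilon^2,\qquad
\langle a_{s,t}\,a_{s',t'}\rangle\le K^2\epsilon^4
\end{equation}
for $(s,t)\ne(s',t')$.

The mean square of a single overlap is of lower order. Let $z_0=z$ and $z_i=f(z_{i-1})+\xi_i$ be the perturbed orbit of the center of the leak, and let $M_j=Df(z_{j-1})\cdots Df(z_0)$. Fix $\xi_1,\dots,\xi_{j-1}$, and substitute $x_0=z+rw$ and $\xi_j=z-f(z_{j-1})+r\zeta$. Then
\[
x_j=z+r[M_jw+\zeta+o(1)] .
\]
The overlap vanishes unless $\zeta$ is in a bounded set, and $a_{0,j}/\epsilon$ tends to $|\{w\in D:M_jw+\zeta\in D\}|$. The integral of the square of this volume over $\zeta$ is $\Phi(M_j)$, where
\begin{equation}\label{eq:Phi}
\Phi(M)=\int\chi(w)\,\chi(Mw)\,dw
\end{equation}
and $\chi(w)=|D\cap(D+w)|$. Almost surely $p$ is continuous at $z-f(z_{j-1})$: for $j=1$ by assumption, and for $j\ge2$ because this point has a bounded density. Since $d\xi_j=\epsilon\,d\zeta$, dominated convergence gives
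\begin{equation}\label{eq:cj}
\lim_{\epsilon\to0}\frac{\langle a_{0,j}^2\rangle}{\epsilon^3}
=c_j\equiv\big\langle p(z-f(z_{j-1}))\,\Phi(M_j)\big\rangle .
\end{equation}
In words, the region emptied by the leak returns onto the leak with a probability of order $\epsilon$, and it then spares a mass of order $\epsilon$. We define
\begin{equation}\label{eq:C}
\mathcal C=\frac12\sum_{j=1}^\infty c_j .
\end{equation}
By Eq.~(\ref{eq:doeblin}), the return density $p_j\equiv\langle p(z-f(z_{j-1}))\rangle$ tends to $1$ as $j\to\infty$. Since $\Phi>0$, we have $0<\mathcal C\le\infty$.

\subsection{Lower bound for arbitrary maps}

We may assume $\hat\kappa<\infty$, so that $W_t>0$ almost surely. We divide time into blocks of $k+N$ steps, with $k$ and $N$ fixed as $\epsilon\to0$. Consider the block that starts at time $t$, condition on the past, and put $m=\nu_t/\nu_t(h)$.

Let $Z$ be the average of $W_{t+k+N}/W_t$ over the first $k+1$ perturbations of the block. By Jensen's inequality, the conditional mean of $-\ln(W_{t+k+N}/W_t)$ is at least $-\langle\ln Z\rangle$. Numbering the last $N$ times of the block $1,\dots,N$, we have $\langle Z\rangle=1$ and
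\begin{equation}
Z=\lambda^{-N}\int\rho(x_1)\,g(x_1)\cdots g(x_N)\,h(x_N)\,dx_1 ,
\end{equation}
where
\[
\rho(y)=\lambda^{-k}\,m\big(Q^k[p(y-f(\cdot))]\big).
\]
Equations (\ref{eq:doeblin}) and (\ref{eq:h}), together with $\|Q^k-\Pi^k\|\le kK\epsilon$, give
\[
\rho=1+O(\sigma),\qquad \sigma=\vartheta^k+(k+N)\epsilon .
\]
The implied constant is independent of $m$, $k$, and $N$ once $(k+N)\epsilon$ is small. The same is true of the estimates up to Eq.~(\ref{eq:lnZ}).

Let $V(x_1)$ be the number of visits to $H$ at times $1,\dots,N$, and let $Y=\int\max(V-1,0)\,dx_1$. The trajectories with $V\ge1$ have volume $N\epsilon-Y$. Because $h(x_N)-1$ has zero integral,
\[
\begin{split}
\int\rho\,h(x_N)&=\int\rho+O(\sigma\epsilon),\\
\int_{V\ge1}\rho\,h(x_N)&=N\epsilon-Y+O(N\sigma\epsilon).
\end{split}
\]
The difference of these two expressions is $\lambda^NZ$. Now $0\le Y\le N\epsilon$ and $Y\le\sum_{s<t}a_{s,t}$, so that $\langle Y\rangle\le KN^2\epsilon^2$. The terms that do not fluctuate are fixed by $\langle Z\rangle=1$, and we obtain
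\begin{equation}
Z-1=Y+O(N\sigma\epsilon).
\end{equation}
Using $-\langle\ln Z\rangle=\langle Z-1-\ln Z\rangle$ and $Y\ge0$, we find
\begin{equation}\label{eq:lnZ}
\begin{split}
-\langle\ln Z\rangle&=[\tfrac12+O(N\epsilon)]\,\langle(Z-1)^2\rangle,\\
\langle(Z-1)^2\rangle&\ge\langle Y^2\rangle-CN^3\sigma\epsilon^3 .
\end{split}
\end{equation}

It remains to evaluate $\langle Y^2\rangle$. The integrand of $Y$ lies between $\binom V2-\binom V3$ and $\binom V2$. Thus $Y$ differs from $\sum_{s<t}a_{s,t}$ by at most the sum of the volumes of the triple intersections of the $A_t$. Each such volume is at most $\epsilon$ and has mean at most $K^2\epsilon^3$, so its mean square is $O(\epsilon^4)$. With Eqs.~(\ref{eq:cross}) and (\ref{eq:cj}) this gives
\[
\lim_{\epsilon\to0}\epsilon^{-3}\langle Y^2\rangle=\sum_{j<N}(N-j)c_j .
\]
The bound (\ref{eq:lnZ}) is uniform in the past, so it can be summed over the blocks in Eq.~(\ref{eq:W}):
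\[
\liminf_{\epsilon\to0}\frac{\hat\kappa-\tilde\kappa}{\epsilon^3}
\ge\frac{\sum_{j<N}(N-j)c_j-CN^3\vartheta^k}{2(k+N)} .
\]
We take $k=\lceil\sqrt N\rceil$ and let $N\to\infty$. This proves our second result: {\em for every $C^1$ volume-preserving map of the torus, with noise and leak as in Sec.~\ref{sec:general},}
\begin{equation}\label{eq:second}
\liminf_{\epsilon\to0}\frac{\hat\kappa-\tilde\kappa}{\epsilon^3}\ge\mathcal C>0 .
\end{equation}
In particular, inequality (\ref{eq:BAE}) is strict for all sufficiently small leaks, whether the dynamics is chaotic, regular, or mixed.

\subsection{Upper bound for fully chaotic maps}\label{sec:upper}

We call $f$ {\em fully chaotic} if it is $C^2$, preserves volume, and is of one of the following two types, for some $\Lambda>1$.
\begin{itemize}
\item[(i)] $d=1$ and $|f'|\ge\Lambda$.
\item[(ii)] $d=2$ and $f$ is a diffeomorphism. In some linear coordinates $(u,v)$ and for some $0<\alpha<1$, $Df$ maps the cone $|dv|\le\alpha|du|$ into itself and multiplies $|du|$ on it by at least $\Lambda$. The same holds for $Df^{-1}$ with $u$ and $v$ exchanged.
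\end{itemize}
Type (ii) contains all hyperbolic automorphisms of the two-torus and their $C^1$-small, area-preserving $C^2$ perturbations. The noise strength is arbitrary.

Let $m_t$ be $\nu_t$ normalized to unit mass. When $m_s$ is applied to an event or function at a later time, the trajectories are continued with the {\em closed} map. We show in the Appendix that there is a $\theta<1$ such that, for small $r$, all noise sequences, and all $s<t$,
\begin{subequations}\label{eq:geo}
\begin{align}
m_{t-1}(A_t)&\le Cr,\label{eq:geoa}\\
\Big|m_s(\phi(x_t))-\int\phi\,\Big|&\le C\theta^{t-s}\|\phi\|_*,\label{eq:geob}\\
a_{s,t}&\le C\epsilon\,(\Lambda^{-(t-s)}+r).\label{eq:geoc}
\end{align}
\end{subequations}
We use these estimates to compute the one-step ratio
\begin{equation}\label{eq:R}
R_t=\frac{W_t}{W_{t-1}}=\frac{m_{t-1}(g(x_t)h(x_t))}{\lambda\,m_{t-1}(h)} .
\end{equation}

Put $n=\lceil(\ln\epsilon)^2\rceil$ and take $t>3n^2$. The finitely many earlier steps do not affect Eq.~(\ref{eq:W}), since $R_t\ge1-Cr$. Let $S_{s,t}$ be the event of no visit to $H$ at times $s+1,\dots,t$. Then $m_t$ is obtained from $m_s$ by conditioning on $S_{s,t}$.

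By Eq.~(\ref{eq:geoa}), conditioning over $n^2$ steps increases probabilities by a factor of at most $1+o(1)$. We go back $n^2$ steps and apply Eq.~(\ref{eq:geob}) to $A_s$ and to $A_s\cap A_t$, with $t-n\le s<t$. As a function of $x_s$, the indicator of $A_s\cap A_t$ has norm at most $CL^n$, and $\theta^{n^2}L^n=o(\epsilon^3)$. Therefore
\begin{equation}\label{eq:dom}
\begin{split}
m_{s-1}(A_s)&\le2\epsilon,\\
m_{s-1}(A_s\cap A_t)&\le[1+o(1)]\,a_{s,t}+\epsilon^3 ,
\end{split}
\end{equation}
and the first bound also holds for $s=t$. With $t_0=t-n-1$, it follows that $m_{t_0}(S_{t_0,t-1})=1-O(n\epsilon)$.

We now decompose $A_t$ according to the first visit to the leak after time $t_0$:
\begin{equation}\label{eq:dec}
\begin{split}
m_{t_0}(A_t)&=m_{t_0}(S_{t_0,t-1})\,m_{t-1}(A_t)+U,\\
U&=\sum_{s=t-n}^{t-1}m_{t_0}(S_{t_0,s-1})\,m_{s-1}(A_s\cap A_t).
\end{split}
\end{equation}
By Eq.~(\ref{eq:geob}) the left side is $\epsilon+O(\epsilon^2)$. Hence $0\le U\le2\epsilon$ and
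\[
m_{t-1}(A_t)=\epsilon-U+O(n\epsilon^2).
\]

Next we treat $h$. Conditioning on $S_{t_0,t-1}$ changes the average of $h-1$ by $O(n\epsilon^2)$. Equations (\ref{eq:h}) and (\ref{eq:geob}) then show that $m_{t-1}(h)$ and $m_{t-1}(h(x_t))$ are both $1+O(n\epsilon^2)$. Also, $m_{t-1}(\mathbf 1_{A_t}h(x_t))=m_{t-1}(A_t)+O(\epsilon^2)$. Inserting these expressions and Eq.~(\ref{eq:h}) into Eq.~(\ref{eq:R}), we get, for every realization,
\begin{equation}\label{eq:RU}
R_t=1+U+O(n\epsilon^2).
\end{equation}

Equations (\ref{eq:cross}), (\ref{eq:dom}), and (\ref{eq:dec}) give
\[
\langle U^2\rangle\le[1+o(1)]\sum_{j=1}^n\langle a_{0,j}^2\rangle+O(n^2\epsilon^4).
\]
By Eqs.~(\ref{eq:cross}) and (\ref{eq:geoc}), $\langle a_{0,j}^2\rangle\le C\epsilon^3(\Lambda^{-j}+r)$. This shows that $\mathcal C<\infty$. Since $nr\to0$, it also allows us to take the limit (\ref{eq:cj}) term by term, so that $\langle U^2\rangle\le[2\mathcal C+o(1)]\epsilon^3$.

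Finally, $\langle R_t\rangle=1$ and $R_t-1=O(\epsilon)$. Thus, uniformly in $t>3n^2$,
\[
-\langle\ln R_t\rangle=[\tfrac12+O(\epsilon)]\langle(R_t-1)^2\rangle
\le[\mathcal C+o(1)]\epsilon^3 .
\]
Summing over $t$ in Eq.~(\ref{eq:W}) and using Eq.~(\ref{eq:second}), we reach our third result: {\em for every fully chaotic map, with noise and leak as in Sec.~\ref{sec:general},}
\begin{equation}\label{eq:third}
\hat\kappa-\tilde\kappa=\mathcal C\epsilon^3+o(\epsilon^3),\qquad0<\mathcal C<\infty .
\end{equation}
The two rates agree through second order in the size of the leak, and neither the exponent nor the coefficient in Eq.~(\ref{eq:second}) can be improved.

\subsection{Examples}

\subsubsection*{Example 1: Area-preserving baker map with a leak}

We take the closed baker map $(x,y)\mapsto((x+\lfloor2y\rfloor)/2,\,2y\bmod1)$, with independent uniform perturbations in $[-\delta,\delta]$ added to both coordinates. The leak is a vertical strip of width $\epsilon$ centered at $x=z$. This is the second example of Ref.~\cite{BAE}, but with periodic instead of open boundaries.

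Backward in time the first coordinate obeys $x_{t-1}=2(x_t-\xi^x_t)\bmod1$. Since area is preserved, $P_T$ has the same distribution as for the doubling map with uniform noise in $[-2\delta,2\delta]$, which is of type (i). Here $\chi(w)=\max(1-|w|,0)$ and $M_j=2^j$, and Eqs.~(\ref{eq:Phi})--(\ref{eq:C}) give
\begin{equation}
\mathcal C=\frac12\sum_{j=1}^\infty p_j\left(2^{-j}-\frac{4^{-j}}{3}\right).
\end{equation}
For $\delta=1/4$ the noise is uniform on the circle. Then $p_j=1$, $\mathcal C=4/9$, and $\tilde\kappa=-\ln(1-\epsilon)$, so that
\begin{equation}\label{eq:baker}
\hat\kappa=\epsilon+\frac{\epsilon^2}{2}+\frac{7\epsilon^3}{9}+o(\epsilon^3).
\end{equation}

For $\delta<1/4$ the coefficient depends strongly on the position of the leak. At the fixed point $z=0$, the first term alone gives $\mathcal C\ge5/(96\delta)$. At $z=1/2$, a return is impossible as long as $2^j<1/(4\delta)$. For larger $j$ the first perturbation has been spread over at least half of the circle, so $p_j\le2$. Hence $\mathcal C\le8\delta$ for the central leak.

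The same map shows that Eq.~(\ref{eq:second}) does not extend to leaks of arbitrary size. For $\epsilon=1/2$, the doubling map sends the complement of the leak one-to-one onto the circle. Then $P_T=2^{-T}$ in every realization, and $\hat\kappa=\tilde\kappa=\ln2$ at every noise strength. This is the equality case of Eq.~(\ref{eq:iff}).

\subsubsection*{Example 2: Linear maps of the two-torus}

Let $f(x)=Mx$ with an integer matrix $M$ of unit determinant, let the leak be a disk, and let the noise be uniform on the torus. Then
\begin{equation}
\mathcal C=\frac12\sum_{j=1}^\infty\Phi(M^j).
\end{equation}
As $\chi$ is radial, $\Phi(M)$ depends only on the largest singular value $\|M\|$. We rescale the expanding direction in Eq.~(\ref{eq:Phi}) and use $\int\chi(w_1,0)\,dw_1=16/(3\pi^{3/2})$, which is the integral of the squared chord length of $D$. For $\|M\|\to\infty$ this gives
\begin{equation}
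\Phi(M)\simeq\frac{256}{9\pi^3}\,\frac1{\|M\|}.
\end{equation}
For a cat map the series converges geometrically and Eq.~(\ref{eq:third}) applies. For the shear $(x,y)\mapsto(x+y,y)$, on the other hand, $\|M^j\|$ grows linearly and $\mathcal C=\infty$. Equation~(\ref{eq:second}) then gives $(\hat\kappa-\tilde\kappa)/\epsilon^3\to\infty$. Some assumption on the stretching is therefore necessary for the cubic law.

\section{Conclusions}\label{sec:concl}

We have sharpened the inequality $\tilde\kappa\le\hat\kappa$ of Ref.~\cite{BAE} in three ways. First, equality holds exactly when no sequence of perturbations empties the system faster than the noisy map, up to a fixed factor [Eq.~(\ref{eq:iff})]. Second, in every smooth volume-preserving map of a torus with a small leak, the difference is at least of third order in the volume of the leak [Eq.~(\ref{eq:second})]. Third, in fully chaotic maps it is exactly of this order [Eq.~(\ref{eq:third})]. The coefficient depends only on the closed system, through the noisy returns to the center of the leak and the stretching accumulated along them.

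All three results require noise with a bounded density, and so they do not cover purely parametric perturbations. The condition for equality also uses the exponential bound (\ref{eq:B}). The limit $\epsilon\to0$ is taken at fixed noise strength, and the matching upper bound is proved only for the maps of Sec.~\ref{sec:upper}. It remains open whether Eq.~(\ref{eq:third}) holds for nonuniformly hyperbolic maps with $\mathcal C<\infty$.

The results could be tested with tracers in a randomly shaken incompressible flow, in which a small region is cleared once per period. One can release the tracers one at a time in separate runs, or all together in a single run. To the extent that the flow is described by the maps above, the tracers released together decay strictly faster. If the flow is fully chaotic, halving the area of a small cleared region reduces the difference between the two decay rates by a factor that tends to eight.

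\section*{Appendix: Estimates along unstable curves}

We prove Eqs.~(\ref{eq:geo}) by adapting the growth and coupling arguments of Refs.~\cite{CM,OSY,S,Liv}. We work in the covering space $\mathbb R^d$. Since $f+\xi$ has the same derivative as $f$, all constants are independent of the perturbations. For $d=1$ the coordinate $v$ is absent and curves are intervals.

\subsection*{Weighted curves}

Consider a graph $v=\gamma(u)$ with $|\gamma'|\le\alpha$, and measure its length $|\gamma|$ by the coordinate $u$. Its image is again such a graph. The element $du$ is stretched by a factor $J$ with $\Lambda\le J\le L$, where we increase $L$ if necessary.

Because area is preserved, $Df$ acts on slopes with a derivative of modulus $J^{-2}$, and $|\gamma''|$ is changed into at most $\Lambda^{-3}|\gamma''|+C$. A sufficiently large bound $|\gamma''|\le K_1$ is thus preserved. Along such curves $\ln J$ is bounded and Lipschitz.

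Put $\tau=\ln\Lambda/\ln(\Lambda L)$. Suppose that a curve carries a density with respect to $u$ whose logarithm has H\"older constant $K'$ for the exponent $\tau$. The constant of the image density is at most $\Lambda^{-\tau}K'+C$. We can therefore fix a constant $K_2$ that is preserved, and below which any other constant falls after finitely many steps.

A {\em weighted curve} is a graph with the bounds $\alpha$ and $K_1$, carrying a probability density with the bound $K_2$. Images and normalized subarcs of weighted curves are weighted curves. The volume is a mixture of horizontal weighted curves of any prescribed length.

\subsection*{Equidistribution of long curves}

Call a weighted curve {\em long} if $\ell\le|\gamma|\le2\ell$, where $\ell$ is a large constant. Let $\Delta_n$ be the largest difference between the averages of $\phi(x_n)$ over two long curves under the closed map. The supremum is taken over all noise sequences and all $\phi$ with $\sup|\phi|+\mathrm{Lip}\,\phi\le1$.

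Given two long curves, we translate one by a lattice vector so that their midpoints are a bounded distance apart. Let $I$ be the central unit arc of the first. The preimages at time $0$ of the lines $u=\mathrm{const}$ at time $n$ are graphs over $v$ with slope at most $\alpha$. Each point $x\in I$ is joined by one of them to a unique point $\pi x$ of the second curve. The distance between $x$ and $\pi x$ is bounded independently of $\ell$, so for large $\ell$ the arc $\pi I$ stays away from the ends of the second curve. For $d=1$, $\pi$ is the identity.

At time $i\le n$ the images of $x$ and $\pi x$ are within $C\Lambda^{-i}$ of each other. The difference $e_i$ between the slopes of the two curves at these points obeys $e_{i+1}\le\Lambda^{-2}e_i+C\Lambda^{-i}$, so $e_i\le C\Lambda^{-i}$. At time $n$ the two points have the same coordinate $u$. Denoting by $J_i$ the stretching factor in step $i$, we thus have
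\[
\ln|\pi'(x)|=\sum_{i<n}[\ln J_i(x)-\ln J_i(\pi x)],
\]
and the $i$th term is $O(\Lambda^{-i})$. Hence $|\pi'|$ is bounded above and below. Between two points $x,y\in I$, the $i$th term changes by at most $C\min(\Lambda^{-i},L^i|x-y|)$. Summing over $i$ shows that $\ln|\pi'|$ is $\tau$-H\"older, uniformly in $n$.

We remove the measure $c\,du$ on $I$ from the first curve, and its image under $\pi$ from the second. The constant $c>0$ is chosen so small that at most half of either density is removed. The contributions of the removed parts to the averages of $\phi(x_n)$ differ by at most $C\Lambda^{-n}$.

Each remainder has mass $1-c$ and consists of three arcs. Their lengths are bounded below, and the logarithms of their densities have bounded H\"older constants. After a fixed number $k_0$ of steps they can be cut into long curves. Therefore
\[
\Delta_n\le(1-c)\Delta_{n-k_0}+C\Lambda^{-n},
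\]
and $\Delta_n$ decays exponentially. The volume is invariant and is a mixture of long curves. It follows that the average of $\phi(x_n)$ over any long curve converges to $\int\phi$ at a uniform exponential rate.

\subsection*{Growth of short curves}

Fix $\ell_0\le1$ so small that a curve of length at most $\ell_0$ meets at most one copy of $H$. For small $r$ the intersection is a single arc of length at most $Cr$. This is because the squared distance to the center of $H$ is convex along a curve of bounded curvature near $H$. On curves of length at most $\ell_0$ the density varies by at most a factor $D_0=e^{K_2}$.

For a mixture of such curves with weights $d\mu(\gamma)$, put $\mathcal Z=\int d\mu(\gamma)/|\gamma|$. The mass of the mixture in $H$ is at most $Cr\mathcal Z$. Apply $j$ steps of the closed map, and cut images longer than $\ell_0$ into pieces of length between $\ell_0/2$ and $\ell_0$. The new value of $\mathcal Z$ is at most $\Lambda^{-j}\mathcal Z$ plus $2/\ell_0$ times the total mass.

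Now cover $H$ by a box of horizontal segments of length $Cr$. The volume on this box has mass $O(\epsilon)$ and $\mathcal Z=O(\epsilon/r)$. After $j$ steps its mass in $H$ is at most $Cr(\Lambda^{-j}\epsilon/r+\epsilon)$, which proves Eq.~(\ref{eq:geoc}).

For the open map, choose $n_1$ with $D_0(n_1+1)\Lambda^{-n_1}\le1/4$, and put $\ell_1=\ell_0L^{-n_1}$. Start from a probability mixture of curves of length at most $\ell_1$, with $\mathcal Z\le\mathcal Z_*\equiv8/\ell_1$. During $i\le n_1$ steps the image of each curve has length at most $\ell_0$ and loses at most one arc per step. At most $i+1$ arcs survive. Each of them contributes to $\mathcal Z$ at most $D_0\Lambda^{-i}$ times the contribution of the original curve. Cutting the arcs back to length at most $\ell_1$ adds at most $2/\ell_1$.

Each step removes a mass of at most $Cr\mathcal Z_*$, so for small $r$ at least half of the mass survives $n_1$ steps. After normalization we then have
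\[
\mathcal Z\le2\left(\frac{\mathcal Z_*}{4}+\frac2{\ell_1}\right)=\mathcal Z_* .
\]
The volume is a mixture with $\mathcal Z=1/\ell_1$, and we may regard it as the distribution one step before time $0$. By induction, $m_t$ is a mixture with $\mathcal Z\le C$ for all $t$. This also proves Eq.~(\ref{eq:geoa}).

Finally, put $n=t-s$. The curves of $m_s$ that are shorter than $\ell\Lambda^{-n/2}$ carry a mass of at most $C\Lambda^{-n/2}$. The others can be cut into long curves after $\lceil n/2\rceil$ steps of the closed map. Hence, for some $\theta<1$ and all Lipschitz $\phi$,
\[
\Big|m_s(\phi(x_t))-\int\phi\,\Big|\le C\theta^{2n}(\sup|\phi|+\mathrm{Lip}\,\phi).
\]
For a general $\phi$, take its supremum and infimum over balls of radius $\varrho=\theta^n$, and smooth both with a kernel supported in such a ball. This gives functions $\phi^-\le\phi\le\phi^+$ with Lipschitz constants at most $C\sup|\phi|/\varrho$ and with $\int(\phi^+-\phi^-)\le\varrho\|\phi\|_*$. Applying the last estimate to $\phi^\pm$ proves Eq.~(\ref{eq:geob}).

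\end{document}
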